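\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\normalfont{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
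\newcommand{\Fat}{\textup{(Fat)}}
\newcommand{\LU}{\textup{(LU)}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capp}{cap}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Gaussian estimates and elliptic regularity]{Gaussian estimates and elliptic regularity on open sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complex divergence form operator with mixed boundary conditions on a rough open set, B\"ohnlein, Ciani and Egert proved that three properties are equivalent: decay of the Dirichlet energy of harmonic functions, H\"older regularity of harmonic functions, and Gaussian and H\"older bounds for the heat kernel. We give a short, self-contained proof of their theorem in its full generality. One recursive inequality for a bounded function of one variable replaces the bootstrap in Morrey and Campanato spaces, and one pointwise estimate replaces the Sobolev extension operator.
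\end{abstract}

\maketitle

\section{Introduction}

Consider an open set $O\sub\R^d$, $d\ge2$, and an elliptic operator $L=-\Div(A\nabla\,\cdot)$ in $\rL^2(O)$ with bounded complex coefficients. It carries Dirichlet conditions on a closed set $D\sub\partial O$ and Neumann conditions on $N\coloneqq\partial O\setminus D$. The De Giorgi--Nash theorem can fail for such operators, so regularity is a property that $L$ may or may not have. For $\mu\in(0,1]$ there are three natural ways to express it, made precise in Section~\ref{sec:prop}.
\begin{enumerate}
\item[$\rD(\mu)$] The Dirichlet energy of an $L$-harmonic function on a ball of radius $r$ decays like $r^{d-2+2\mu}$.
\item[$\rG(\mu)$] The operators $\e^{-tL}$ have $\mu$-H\"older continuous kernels with Gaussian decay.
\item[$\rH(\mu)$] The local $\mu$-H\"older seminorm of an $L$-harmonic function is controlled by its local $\rL^2$-norm.
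\end{enumerate}

\subsection*{The geometric framework}
We work under the two hypotheses of B\"ohnlein, Ciani and Egert \cite{BCE}: a lower bound \Fat{} for capacities at the Dirichlet part, and a connectivity condition \LU{} near the Neumann part. Both are stated in Section~\ref{sec:geo}. Our aim is a simpler proof of their main result \cite[Thm.~1.1]{BCE}.

\begin{theorem}\label{thm:main}
Assume \Fat{} and \LU{}. For every $\mu_0\in(0,1]$, each of the following statements implies the other two.
\begin{enumerate}
\item $\rD(\mu)$ holds for $L$ and $L^*$ whenever $0<\mu<\mu_0$.
\item $\rG(\mu)$ holds for $L$ whenever $0<\mu<\mu_0$.
\item $\rH(\mu)$ holds for $L$ and $L^*$ whenever $0<\mu<\mu_0$.
\end{enumerate}
\end{theorem}

The theorem is the conjunction of Theorems~\ref{thm:DG}, \ref{thm:GH} and \ref{thm:HD} below. As in \cite{BCE}, the step from $\rG$ to $\rH$ uses no geometry and the step from $\rH$ to $\rD$ preserves the exponent.

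On $\R^d$ the equivalence is due to Auscher and Tchamitchian \cite{A,AT}, who also treated Lipschitz domains \cite{AT2}. Kernel bounds for real coefficients and mixed boundary conditions were obtained by ter Elst and Rehberg \cite{ER}. The route to $\rG(\mu)$ in these works and in \cite{BCE} rests on a bootstrap that improves the regularity of $\e^{-tL}f$ in a number of rounds growing with $d$. The same is true of Kim's parabolic approach \cite{Kim}. For Dirichlet forms, Bernicot, Coulhon and Frey \cite{BCF} do without it, but they first prove the Gaussian upper bound using the submarkovian property, which is unavailable here.

Our proof differs from the one in \cite{BCE} in three places.

\textbf{One pointwise estimate (Section~\ref{sec:geo}).} Directly from \Fat{} and \LU{}, we bound a function in the form domain by the Riesz potential of its gradient. The inequalities of Poincar\'e, Friedrichs and Morrey follow in a few lines each, and afterwards the position of a ball relative to $N$ plays no role. We need neither the extension operator of \cite{BBHT} nor a selection of good radii for local boundary value problems. Estimates of this kind on John domains go back to Reshetnyak \cite{Re} and Martio \cite{Ma}, and our use of capacity is a variant of Maz'ya's \cite{Mz}.

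\textbf{One recursion (Section~\ref{sec:DG}).} This is the main simplification. Let $m(s)$ be the largest possible size of $\e^{-tL}f$ and $\sqrt t\,\nabla\e^{-tL}f$ in $\rL^2$ of a ball of radius $s\sqrt t$, where the ball, the normalized function $f$ \emph{and the time $t$} all vary. We show that $\rD(\nu)$ implies
\[
m(\theta s)\les\big(\theta^{\frac d2-1+\nu}+s\big)\,m(2s)\qquad(0<\theta,s\le1),
\]
which gives the full decay of $m$ at once, in every dimension. Comparison with a harmonic function is Campanato's method \cite[Chap.~III]{Gi}, and the factorization of $L\e^{-tL}$ through the semigroup is also what drives the bootstrap in \cite{A,ER,BCE}. We have not seen the closed recursion elsewhere. To get Gaussian decay we follow \cite{BCE} in playing H\"older continuity against $\rL^2$ off-diagonal decay, but we stay in $\rL^2$ throughout.

\textbf{One locality lemma (Sections~\ref{sec:prop} and \ref{sec:GH}).} Where $f$ is harmonic, $\e^{-tL}f-f$ is exponentially small. This contains the off-diagonal decay just mentioned, and it reduces the step from $\rG$ to $\rH$ to a telescoping sum. The proof uses the exponential weights of Gaffney \cite{Ga} and Davies \cite{Da}. The same difference is estimated by duality in \cite{AT,BCE}, and for self-adjoint operators there is a related exact reproducing formula \cite[Lem.~4.6]{CJKS}.

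The remaining step from $\rH$ to $\rD$ in Section~\ref{sec:HD} is essentially that of \cite{BCE}. No result of \cite{BCE} is used. Besides basic functional analysis and the semigroup facts in Section~\ref{sec:op}, we only quote the two textbook formulas \eqref{eq:GT} and \eqref{eq:Riesz}.

\section*{Notation}
\begin{itemize}
\item Balls $B(x,r)$ are open, $O(x,r)\coloneqq O\cap B(x,r)$ and $N_\delta\coloneqq\{x\in\R^d:\dist(x,N)<\delta\}$.
\item The norm and inner product of $\rL^2(O)$ are $\|\cdot\|_2$ and $(\cdot\,|\,\cdot)$. We put $\|u\|_{x,r}\coloneqq\|u\|_{\rL^2(O(x,r))}$.
\item $[u]^{(\mu)}_E$ is the $\mu$-H\"older seminorm of $u$ on $E$, and $\alpha(\mu)\coloneqq\frac d2-1+\mu\in(0,\frac d2]$.
\item Constants hidden in $\les$ depend only on $d$, the H\"older exponents, and the constants in the hypotheses in force.
\end{itemize}

\section{The operator and its semigroup}\label{sec:op}

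Let $V=\rH^1_D(O)$ be the closure in $\rH^1(O)$ of the restrictions to $O$ of functions in $\Cc(\R^d\setminus D)$. We fix $A\in\rL^\infty(O;\C^{d\times d})$, put $\Lambda\coloneqq\|A\|_\infty$ and $a(u,v)\coloneqq\int_OA\nabla u\cdot\overline{\nabla v}$, and assume that for some $\lambda>0$,
\[
\re a(u,u)\ge\lambda\|\nabla u\|_2^2\qquad(u\in V).
\]
The operator $L$ is the one associated with the form $a$ on $V$. Thus $(Lu\,|\,v)=a(u,v)$ for $u$ in its domain and $v\in V$. Its adjoint arises in the same way from $A^*$, so everything we prove for $L$ applies to $L^*$. By \cite[Chap.~1]{Ou}, the operators $T_t\coloneqq\e^{-tL}$ form a strongly continuous, bounded analytic contraction semigroup with $T_t^*=\e^{-tL^*}$. Together with ellipticity this gives
\begin{equation}\label{eq:L2}
\|T_tf\|_2+\sqrt t\,\|\nabla T_tf\|_2+t\|LT_tf\|_2\les\|f\|_2\qquad(t>0,\ f\in\rL^2(O)).
\end{equation}

For a ball $B$, let $V(B)\sub V$ be the closure of the restrictions to $O$ of functions in $\Cc(B\setminus D)$. We call $c\in\C$ \textbf{admissible for $B$} if $c=0$ or $B\cap D=\varnothing$.

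Suppose that $w=u-c$ with $u\in V$ and $c$ admissible for $B$, and let $\eta\in\Cc(B;\R)$. Then $\eta w,\eta^2w\in V(B)$, and the product rule gives
\[
a(w,\eta^2w)=\int_OA\big(\nabla(\eta w)-w\nabla\eta\big)\cdot\overline{\big(\nabla(\eta w)+w\nabla\eta\big)}.
\]
Ellipticity, applied to $\eta w$, and Young's inequality yield
\begin{equation}\label{eq:energy}
\tfrac\lambda2\|\nabla(\eta w)\|_2^2\le\re a(w,\eta^2w)+\big(\Lambda+\tfrac{2\Lambda^2}{\lambda}\big)\|w\nabla\eta\|_2^2.
\end{equation}

\section{The geometric setup}\label{sec:geo}

\subsection{The assumptions}
For a compact subset $E$ of an open set $U$, let
\[
\Capp(E;U)\coloneqq\inf\big\{\|\nabla h\|_{\rL^2(U)}^2:h\in\Cc(U;\R),\ h\ge1\text{ on }E\big\}.
\]

\begin{definition}
Assumption \Fat{} asks for some $\delta>0$ such that
\[
\Capp\big(F\cap\overline{B(x,r)};B(x,2r)\big)\gtrsim r^{d-2}\qquad(0<r\le1)
\]
holds for $F=O^c$ and all $x\in D$, and also for $F=D$ and all $x\in D\cap N_\delta$.

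Assumption \LU{} asks for $\eps,c_0\in(0,1]$ and $\delta>0$ with the following two properties.
\begin{enumerate}
\item Whenever $y,y'\in O\cap N_\delta$ and $0<|y-y'|<\delta$, there is a curve in $O$ from $y$ to $y'$ of length at most $|y-y'|/\eps$, called a \textbf{cigar}, all of whose points $z$ satisfy
\begin{equation}\label{eq:cigar}
\dist(z,\partial O\cap N_\delta)\ge\eps\,\frac{|z-y|\,|z-y'|}{|y-y'|}.
\end{equation}
\item Every component of $O$ whose boundary meets $N$ has diameter at least $c_0\delta$.
\end{enumerate}
\end{definition}

Both conditions persist when $\delta$ is decreased, so we use a common $\delta\le1$. In this section we assume \Fat{} and \LU{}, and we fix
\[
K\coloneqq\frac{14}{\eps},\qquad r_0\coloneqq\frac{c_0\delta}{4K}.
\]

\subsection{A pointwise estimate}
We recall two facts. First, a smooth function $v$ on a ball $B$ with mean value $v_B$ satisfies \cite[Lem.~7.16]{GT}
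\begin{equation}\label{eq:GT}
|v(y)-v_B|\les\int_B\frac{|\nabla v(z)|}{|y-z|^{d-1}}\dd z\qquad(y\in B).
\end{equation}
Second, the Fourier transform of $|\cdot|^{1-d}$ is a multiple of $|\cdot|^{-1}$, see \cite[Chap.~V, \S1]{St}. Hence, by Plancherel's theorem, every bounded measurable $g$ with bounded support satisfies
\begin{equation}\label{eq:Riesz}
\big\|\nabla\big(|\cdot|^{1-d}*g\big)\big\|_{\rL^2(\R^d)}\les\|g\|_{\rL^2(\R^d)}.
\end{equation}

\begin{proposition}\label{prop:point}
For $x\in\overline O$, $0<r\le r_0$ and $u\in V$ there is a constant $c=c_{x,r}(u)$, admissible for $B(x,r)$, such that $|c|\les r^{-d/2}\|u\|_{x,Kr}$ and
\begin{equation}\label{eq:point}
|u(y)-c|\les r^{1-\frac d2}\|\nabla u\|_{x,Kr}+\int_{O(x,Kr)}\frac{|\nabla u(z)|}{|y-z|^{d-1}}\dd z
\end{equation}
for almost every $y\in O(x,r)$.
\end{proposition}

\begin{proof}
Denote the integral in \eqref{eq:point} by $I(y)$, $y\in\R^d$. Young's convolution inequality gives
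\begin{equation}\label{eq:Young}
\|I\|_{\rL^2(B(x,3r))}\les r\|\nabla u\|_{x,Kr}.
\end{equation}
Until the last step let $u\in\Cc(\R^d\setminus D)$. Then $I$ is continuous, being the convolution of a locally integrable function with a bounded function of bounded support.

Put $F\coloneqq O^c$ if $B(x,2r)\cap N=\varnothing$ and $F\coloneqq D$ otherwise. We first find a ball $B_0\sub B(x,Kr)$, independent of $u$ and of radius comparable to $r$, such that $m\coloneqq|B_0|^{-1}\int_{O\cap B_0}u$ satisfies
\begin{equation}\label{eq:claim}
|u-m|\les I\ \text{ on }O(x,2r),\qquad|m|\les I\ \text{ on }F\cap B(x,2r).
\end{equation}

\textbf{(1) $B(x,2r)$ misses $N$.} The function $\1_Ou$ is smooth on $B_0\coloneqq B(x,2r)$ and vanishes on $F$. So \eqref{eq:claim} follows from \eqref{eq:GT}.

\textbf{(2) $B(x,2r)$ contains a point $n\in N$.} Let $U\coloneqq B(n,\delta/2)$, so that $B(x,Kr)\sub U\sub N_\delta$. Any two distinct points of $O\cap U$ are joined by a cigar. Moreover, a ball inside $U$ that is centered in $O$ and misses $\partial O\cap N_\delta$ lies in $O$.

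We begin with the corkscrew property, cf.\ \cite[Prop.~2.9]{BEH}:
\begin{equation}\label{eq:cork}
\forall\,y\in O(x,2r),\ s\in(0,r]\quad\exists\,z\colon\quad|z-y|=s,\quad B(z,\eps s/2)\sub O.
\end{equation}
Indeed, $O\cap U$ lies in a single component of $O$. This component has $n$ on its boundary, hence diameter at least $c_0\delta>4s$, and so it contains a point $y'$ with $|y'-y|=2s$. Note that $y'\in U$. Choose $z$ with $|z-y|=s$ on a cigar from $y$ to $y'$. Then $|z-y'|\ge s$, and \eqref{eq:cigar} gives \eqref{eq:cork}.

Let $s_j\coloneqq2^{-j}r$ and $\sigma\coloneqq\eps^3/384$. Obtain $z_0$ from \eqref{eq:cork} with $s=r$ and some fixed point of $O(x,2r)$, and set $B_0\coloneqq B(z_0,\sigma r)\sub O$. Given $y\in O(x,2r)$, obtain $z_j$ for $j\ge1$ from \eqref{eq:cork} with $y$ and $s=s_j$. For all $j\ge0$ we have $|z_j-y|\le5s_j$ and $|z_j-z_{j+1}|\le6s_j$. The mean values $m_j$ of $u$ over $B(z_j,\sigma s_j)$ satisfy $m_0=m$ and $m_j\to u(y)$.

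Let $\gamma\colon[0,1]\to O$ be a cigar from $z_j$ to $z_{j+1}$ with constant speed, which is at most $6s_j/\eps$. (If $z_j=z_{j+1}$, take the constant curve.) We claim that
\[
B(\gamma(t),\sigma s_j)\sub O(y,12s_j/\eps)\qquad(0\le t\le1).
\]
By the length bound, this ball lies in $B(y,12s_j/\eps)\sub B(x,Kr)$. If $\gamma(t)$ is within $\eps s_j/8$ of an endpoint, then the ball lies in $O$ by \eqref{eq:cork}. Otherwise it does so by \eqref{eq:cigar}, whose right-hand side is then at least $\eps(\eps s_j/8)^2/(6s_j)=\sigma s_j$.

Now differentiate in $t$ the mean value of $\xi\mapsto u\big(\gamma(t)+(1-\frac t2)\sigma s_j\xi\big)$ over the unit ball, and integrate over $[0,1]$. The result is
\[
|m_j-m_{j+1}|\les s_j^{1-d}\int_{O(y,12s_j/\eps)}|\nabla u(z)|\dd z.
\]
The sum of $s_j^{1-d}$ over all $j$ with $|y-z|<12s_j/\eps$ is $\les|y-z|^{1-d}$. Summing over $j$ therefore proves the first part of \eqref{eq:claim}. It extends by continuity to $D\cap B(x,2r)$, where $u=0$, and this is the second part.

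\textbf{(3) If $B(x,r)$ contains a point $x'\in D$, then $m$ is small.} The set $E\coloneqq F\cap\overline{B(x',r)}$ lies in $B(x,2r)$, so $|m|\le CI$ on $E$ by \eqref{eq:claim}. In case (2) we have $x'\in N_\delta$. Hence, in both cases \Fat{} gives $\Capp(E;B(x',2r))\gtrsim r^{d-2}$.

Choose $\eta\in\Cc(B(x',2r);[0,1])$ with $\eta=1$ on $E$ and $|\nabla\eta|\les1/r$. If $m\ne0$, then $2C\eta I/|m|$ is continuous, belongs to $\rH^1(\R^d)$ and is at least $2$ on $E$. Its mollifications at small scales compete in the definition of the capacity. By \eqref{eq:Riesz} and \eqref{eq:Young},
\[
r^{d-2}|m|^2\les\|\nabla(\eta I)\|_{\rL^2(\R^d)}^2\les\|\nabla u\|_{x,Kr}^2.
\]

\textbf{(4) Conclusion.} Put $c\coloneqq0$ if $B(x,r)$ meets $D$ and $c\coloneqq m$ otherwise. The bound for $|c|$ is the Cauchy--Schwarz inequality, and \eqref{eq:point} follows from \eqref{eq:claim} and (3). For general $u\in V$ define $c$ in the same way and approximate $u$ by functions in $\Cc(\R^d\setminus D)$. The corresponding constants converge to $c$, and the potentials converge to $I$ in $\rL^2(B(x,r))$ by Young's inequality. Passing to an almost everywhere convergent subsequence gives \eqref{eq:point}.
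\end{proof}

\subsection{Consequences}
The next two corollaries contain all the geometry that we shall use.

\begin{corollary}\label{cor:P}
There is $r_1\in(0,r_0]$, depending only on $d$ and the constants in \Fat{} and \LU{}, such that the following hold for $x\in\overline O$, $u\in V$ and $0<r\le R\le r_0$.
\begin{enumerate}
\item $\|u-c_{x,r}(u)\|_{x,r}\les r\|\nabla u\|_{x,Kr}$.
\item $\|u\|_{x,r}\les(r/R)^{d/2}\|u\|_{x,R}+R\|\nabla u\|_{x,R}$.
\item If $r\le r_1$ and $u\in V(B(x,r))$, then $\|u\|_2\les r\|\nabla u\|_2$.
\item If $B(x,r)$ meets $D$, then $\essinf_{O(x,Kr)}|u|=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Combine \eqref{eq:point} and \eqref{eq:Young}.

(ii) We may assume $r\le R/K$. With $c\coloneqq c_{x,R/K}(u)$ we have $\|u\|_{x,r}\les r^{d/2}|c|+\|u-c\|_{x,R/K}$. Now use the bound for $|c|$ and (i).

(iii) Since $u$ vanishes outside $B(x,r)$, part (ii) with $R=Mr$ gives $\|u\|_2\le CM^{-d/2}\|u\|_2+CMr\|\nabla u\|_2$. Fix $M\ge1$ with $CM^{-d/2}\le\frac12$ and let $r_1\coloneqq r_0/M$.

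(iv) Suppose that $|u|\ge\kappa>0$ almost everywhere on $O(x,Kr)$. Take a smooth $\Phi\colon\C\to\R$ with $\Phi(0)=0$ and $\Phi(\zeta)=1$ for $|\zeta|\ge\kappa$. If $u_j\in\Cc(\R^d\setminus D)$ tend to $u$ in $\rH^1(O)$, then the functions $\Phi\circ u_j\in\Cc(\R^d\setminus D)$ are bounded in $V$ and tend to $\Phi\circ u$ in $\rL^2(O)$. Thus $\Phi\circ u\in V$. This function equals $1$ on $O(x,Kr)$, while $c_{x,r}(\Phi\circ u)=0$. This contradicts (i), because $O(x,r)$ is open and non-empty.
\end{proof}

The second corollary is Morrey's Dirichlet growth theorem, with the proof from \cite[Thm.~7.19]{GT}.

\begin{corollary}\label{cor:Morrey}
Let $\mu\in(0,1]$ and let $u\in V$ satisfy $\|\nabla u\|_{y,r}\le Mr^{\alpha(\mu)}$ for all $y\in O$ and $r>0$. Then $u$ has a continuous representative, and for $x,x'\in O$ with $|x-x'|<r_0$ and $0<r\le r_0$,
\[
|u(x)-u(x')|\les M|x-x'|^\mu,\qquad|u(x)|\les Mr^\mu+r^{-d/2}\|u\|_{x,r}.
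\]
\end{corollary}

\begin{proof}
Let $x\in O$, $y\in O(x,r)$ and $\rho_j\coloneqq2^{1-j}Kr$. Splitting $B(y,\rho_0)\supseteq B(x,Kr)$ into dyadic annuli and using the Cauchy--Schwarz inequality, we bound the right-hand side of \eqref{eq:point} by a multiple of
\[
\sum_{j\ge0}\rho_j^{1-\frac d2}\|\nabla u\|_{y,\rho_j}\les Mr^\mu.
\]
Hence $|u-c_{x,r}(u)|\les Mr^\mu$ almost everywhere on $O(x,r)$, for all $x\in O$ and $r\le r_0$. It follows that the mean values of $u$ over shrinking balls converge at every point of $O$. Their limit is a representative for which this bound holds everywhere on $O(x,r)$. Letting $r\searrow|x-x'|$ gives the first estimate. For the second one use the radius $r/K$ and the bound for $|c_{x,r/K}(u)|$.
\end{proof}

\section{Properties $\rD(\mu)$, $\rG(\mu)$, $\rH(\mu)$ and harmonic functions}\label{sec:prop}

No geometric assumption is made in this section.

\begin{definition}
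Let $x\in\overline O$ and $r>0$. A function $u\in V$ is \textbf{harmonic in $O(x,r)$} if $a(u,\varphi)=0$ for all $\varphi\in V(B(x,r))$.
\end{definition}

\begin{remark}
This is the notion used in \cite[Sect.~4]{BCE}. There, with $B=B(x,r)$, the test functions form the $\rH^1(O\cap B)$-closure of $\Cc(\R^d\setminus\Gamma)$, where $\Gamma\coloneqq\partial(O\cap B)\setminus(N\cap B)$. Since $\Gamma$ misses $B\setminus D$, this class contains $\Cc(B\setminus D)$. Conversely, if $\varphi\in\Cc(\R^d\setminus\Gamma)$, then $\supp\varphi\cap\overline{O\cap B}$ is a compact subset of $B\setminus D$. After multiplication by a cutoff, $\varphi$ therefore agrees on $O\cap B$ with a function in $\Cc(B\setminus D)$.
\end{remark}

\begin{definition}
Let $\mu\in(0,1]$.
\begin{enumerate}
\item[$\rD(\mu)$] means that for $x\in\overline O$, $0<r\le R\le1$ and $u\in V$ harmonic in $O(x,R)$,
\[
\|\nabla u\|_{x,r}\les(r/R)^{\alpha(\mu)}\|\nabla u\|_{x,R}.
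\]
\item[$\rG(\mu)$] means that each $T_t$, $t>0$, has a measurable integral kernel $p_t$ and that, for some $b,\omega>0$ and all $x,x',y,y'\in O$,
\begin{align}
|p_t(x,y)|&\les\e^{\omega t}t^{-\frac d2}\e^{-b|x-y|^2/t},\label{eq:G1}\\
|p_t(x,y)-p_t(x',y')|&\les\e^{\omega t}t^{-\frac{d+\mu}2}\big(|x-x'|+|y-y'|\big)^\mu.\label{eq:G2}
\end{align}
\item[$\rH(\mu)$] means that for $x\in\overline O$ and $0<r\le1$, every $u\in V$ that is harmonic in $O(x,r)$ has a continuous representative on $O(x,r/2)$ with
\[
r^\mu[u]^{(\mu)}_{O(x,r/2)}\les r^{-d/2}\|u\|_{x,r}.
\]
\end{enumerate}
\end{definition}

Let $u$ be harmonic in $O(x,2r)$ and let $c$ be admissible for $B(x,2r)$. Then \eqref{eq:energy} with $w=u-c$ and a standard cutoff is Caccioppoli's inequality
\begin{equation}\label{eq:Cacc}
r\|\nabla u\|_{x,r}\les\|u-c\|_{x,2r}.
\end{equation}
With a different choice of $\eta$ it gives the locality lemma.

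\begin{lemma}\label{lem:local}
Let $x\in\overline O$ and $0<\rho<r$. Suppose that $f\in V$ is harmonic in $O(x,r)$, or that $f\in\rL^2(O)$ vanishes on $O(x,r)$. Then, with $b_0>0$ depending only on $\lambda$ and $\Lambda$,
\[
\|T_tf-f\|_{x,r-\rho}\le3\,\e^{-b_0\rho^2/t}\|f\|_2\qquad(t>0).
\]
\end{lemma}

\begin{proof}
The second case reduces to the first by approximating $f$ in $\rL^2(O)$ with functions in $\Cc(O\setminus\overline{B(x,r)})$. So let $f$ be harmonic and put $w=w(t)\coloneqq T_tf-f\in V$. Then $w(0)=0$ and $\|w\|_2\le2\|f\|_2$.

Take $\psi\in\Cc(B(x,r);[0,1])$ with $\psi=1$ on $B(x,r-\rho)$ and $|\nabla\psi|\le2/\rho$. For $\kappa>0$ let $\eta\coloneqq\e^{\kappa\psi}-1\in\Cc(B(x,r))$, so that $|\nabla\eta|\le2\kappa(\eta+1)/\rho$. Harmonicity gives $a(f,\eta^2w)=0$. Hence, by \eqref{eq:energy},
\[
\frac{\mathrm d}{\mathrm dt}\|\eta w\|_2^2=-2\re a(T_tf,\eta^2w)=-2\re a(w,\eta^2w)\le\frac{C\kappa^2}{\rho^2}\big(\|\eta w\|_2^2+\|f\|_2^2\big).
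\]
Gronwall's lemma yields $\|\eta w\|_2\le\e^{C\kappa^2t/(2\rho^2)}\|f\|_2$, and therefore
\[
\e^\kappa\|w\|_{x,r-\rho}\le\|\eta w\|_2+\|w\|_2\le3\,\e^{C\kappa^2t/(2\rho^2)}\|f\|_2.
\]
For given $t$, choose $\kappa\coloneqq\rho^2/(Ct)$.
\end{proof}

\section{From $\rD(\mu)$ to $\rG(\mu)$}\label{sec:DG}

In this section \Fat{} and \LU{} are in force and $0<\mu<\nu\le1$.

\begin{theorem}\label{thm:DG}
If $L$ and $L^*$ satisfy $\rD(\nu)$, then $L$ satisfies $\rG(\mu)$.
\end{theorem}

The heart of the matter is the following decay estimate.

\begin{proposition}\label{prop:decay}
If $L$ satisfies $\rD(\nu)$, then for all $x\in\overline O$, $0<\tau\le r_1$, $r>0$ and $f\in\rL^2(O)$,
\[
\|T_{\tau^2}f\|_{x,r}+\tau\|\nabla T_{\tau^2}f\|_{x,r}\les(r/\tau)^{\alpha(\mu)}\|f\|_2.
\]
\end{proposition}

\begin{proof}
For $s>0$ define
\[
m(s)\coloneqq\sup\Big\{\|T_{\tau^2}f\|_{x,s\tau}+\tau\|\nabla T_{\tau^2}f\|_{x,s\tau}:x\in\overline O,\ 0<\tau\le r_1,\ \|f\|_2\le1\Big\}.
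\]
This function is non-decreasing, and it is bounded by \eqref{eq:L2}. We have to show that $m(s)\les s^{\alpha(\mu)}$.

\textbf{The recursion.} Fix $x,\tau,f$ as in the supremum and $\theta,s\in(0,1]$. Write $u\coloneqq T_{\tau^2}f$ and $R\coloneqq s\tau\le r_1$. Corollary~\ref{cor:P}(ii) and $\alpha(\nu)\le d/2$ give
\begin{equation}\label{eq:r1}
\|u\|_{x,\theta R}\les\theta^{\frac d2}\|u\|_{x,R}+s\tau\|\nabla u\|_{x,R}\les\big(\theta^{\alpha(\nu)}+s\big)m(s).
\end{equation}
By Corollary~\ref{cor:P}(iii) and the Lax--Milgram lemma there is $v\in V(B(x,R))$ with $a(v,\varphi)=(Lu\,|\,\varphi)$ for all $\varphi\in V(B(x,R))$, and it satisfies $\|\nabla v\|_2\les R\|Lu\|_{x,R}$. The difference $u-v$ is harmonic in $O(x,R)$. Applying $\rD(\nu)$ to it, we get
\begin{equation}\label{eq:r2}
\tau\|\nabla u\|_{x,\theta R}\les\theta^{\alpha(\nu)}\tau\|\nabla u\|_{x,R}+\tau\|\nabla v\|_2\les\theta^{\alpha(\nu)}m(s)+s\|\tau^2Lu\|_{x,R}.
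\end{equation}
The last norm is again one of those in the definition of $m$. Indeed,
\[
\tau^2Lu=T_{(\tau/2)^2}\,g\qquad\text{with}\qquad g\coloneqq\tau^2LT_{3\tau^2/4}f,
\]
where $\|g\|_2\les1$ by \eqref{eq:L2}. As $R=2s\cdot\tau/2$, this shows that $\|\tau^2Lu\|_{x,R}\les m(2s)$. Adding \eqref{eq:r1} and \eqref{eq:r2} and taking the supremum, we arrive at
\begin{equation}\label{eq:rec}
m(\theta s)\le C\big(\theta^{\alpha(\nu)}+s\big)\,m(2s)\qquad(0<\theta,s\le1).
\end{equation}

\textbf{Its solution.} Since $\alpha(\mu)<\alpha(\nu)$, we can fix $\theta$ so small that $2C\theta^{\alpha(\nu)}\le q^{\alpha(\mu)}$, where $q\coloneqq\theta/2$. Put $s_*\coloneqq2\theta^{\alpha(\nu)}$. Then \eqref{eq:rec} with $s/2$ in place of $s$ gives
\[
m(qs)\le q^{\alpha(\mu)}m(s)\qquad(0<s\le s_*).
\]
Thus $m(q^js_*)\le q^{j\alpha(\mu)}m(s_*)$ for all $j\ge0$. The claim follows because $m$ is monotone and bounded.
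\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DG}]
Fix $t>0$ and put $\tau\coloneqq\min\{\sqrt t,r_1\}$. Let $\|f\|_2\le1$ and $u\coloneqq T_tf=T_{\tau^2}T_{t-\tau^2}f$. By Proposition~\ref{prop:decay}, Corollary~\ref{cor:Morrey} applies to $u$ with $M\simeq\tau^{-d/2-\mu}$. So $u$ is continuous, and for $x,x'\in O$ and $0<s\le1$,
\begin{align}
|u(x)|&\les\tau^{-\frac d2}\big(s^\mu+s^{-\frac d2}\|u\|_{x,s\tau}\big),\label{eq:sup}\\
|u(x)-u(x')|&\les\tau^{-\frac d2-\mu}|x-x'|^\mu.\label{eq:hol}
\end{align}
For $|x-x'|\ge r_0$ the second line follows from the first one with $s=1$.

\textbf{Gaussian decay.} Suppose that $f$ vanishes on $O(x,R)$. We claim that
\begin{equation}\label{eq:tail}
|u(x)|\les\tau^{-\frac d2}\e^{-b_1R^2/t},\qquad b_1\coloneqq\frac{\mu\,b_0}{4\mu+2d}.
\end{equation}
If $R<2\tau$, then $R^2/t\le4$ and we take $s=1$ in \eqref{eq:sup}. If $R\ge2\tau$, then Lemma~\ref{lem:local} gives $\|u\|_{x,s\tau}\le\|u\|_{x,R/2}\le3\e^{-b_0R^2/(4t)}$, and we choose $s$ with $s^{\mu+d/2}=\e^{-b_0R^2/(4t)}$.

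\textbf{The kernel.} By \eqref{eq:sup} and the Riesz representation theorem, there are $k_x\in\rL^2(O)$ with $T_tf(x)=(f\,|\,k_x)$ for all $f\in\rL^2(O)$ and $x\in O$. In terms of $k_x$, the bounds \eqref{eq:tail} and \eqref{eq:hol} say that for all $R\ge0$,
\begin{equation}\label{eq:k}
\|k_x\|_{\rL^2(O\setminus B(x,R))}\les\tau^{-\frac d2}\e^{-b_1R^2/t},\qquad\|k_x-k_{x'}\|_2\les\tau^{-\frac d2-\mu}|x-x'|^\mu.
\end{equation}
Let $k_y^*$ be the corresponding functions for $T_t^*$. They satisfy \eqref{eq:k} as well. We have
\[
T_{2t}f(x)=(f\,|\,T_t^*k_x)=\int_Op_{2t}(x,y)f(y)\dd y,\qquad p_{2t}(x,y)\coloneqq(k_y^*\,|\,k_x).
\]
Every point of $O$ has distance at least $|x-y|/2$ from $x$ or from $y$. We split the inner product accordingly, a standard device (see e.g.\ \cite{Gr}), and obtain from \eqref{eq:k} that
\[
|p_{2t}(x,y)|\les\tau^{-d}\e^{-b_1|x-y|^2/(4t)}.
\]
Also by \eqref{eq:k},
\[
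|p_{2t}(x,y)-p_{2t}(x',y')|\les\tau^{-d-\mu}\big(|x-x'|+|y-y'|\big)^\mu.
\]
In particular, $p_{2t}$ is continuous. Since $\tau^{-1}\les t^{-1/2}\e^t$, these bounds give \eqref{eq:G1} and \eqref{eq:G2} at time $2t$.
\end{proof}

\section{From $\rG(\mu)$ to $\rH(\mu)$}\label{sec:GH}

Here $O$ is any open set and $D$ is any closed part of its boundary.

\begin{theorem}\label{thm:GH}
Let $0<\mu<\nu\le1$. If $L$ satisfies $\rG(\nu)$, then $L$ and $L^*$ satisfy $\rH(\mu)$.
\end{theorem}

\begin{proof}
The kernel of $T_t^*$ is $\overline{p_t(y,x)}$, so $L^*$ satisfies $\rG(\nu)$ too and it is enough to treat $L$. Fix $x\in\overline O$ and $r\le1$. Let $X$ be the Banach space of bounded $\mu$-H\"older continuous functions on $O(x,r/2)$ with norm
\[
\|h\|_X\coloneqq\sup_{O(x,r/2)}|h|+r^\mu[h]^{(\mu)}_{O(x,r/2)}.
\]
Let $t\le r^2$ and $\beta\coloneqq b(1-\mu/\nu)$. A geometric mean of \eqref{eq:G1} and \eqref{eq:G2}, the latter with exponent $\nu$, gives
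\[
|p_t(y,z)-p_t(y',z)|\les t^{-\frac{d+\mu}2}|y-y'|^\mu\big(\e^{-\beta|y-z|^2/t}+\e^{-\beta|y'-z|^2/t}\big).
\]
Integrate this bound and \eqref{eq:G1} against $|g(z)|$, where $g\in\rL^2(O)$ and $y,y'\in O(x,r/2)$. We apply the Cauchy--Schwarz inequality separately on $O(x,2r/3)$ and on the rest of $O$, where $|y-z|,|y'-z|\ge r/6$. This yields
\begin{equation}\label{eq:X}
\|T_tg\|_X\les r^\mu t^{-\frac d4-\frac\mu2}\big(\|g\|_{x,2r/3}+\e^{-\beta r^2/(72t)}\|g\|_2\big).
\end{equation}

Now let $u\in V$ be harmonic in $O(x,r)$. Take $\chi\in\Cc(B(x,r);[0,1])$ with $\chi=1$ on $B(x,5r/6)$. Then $f\coloneqq\chi u\in V$ is harmonic in $O(x,5r/6)$ and $\|f\|_2\le\|u\|_{x,r}$. Set
\[
t_j\coloneqq2^{-j}r^2,\qquad g_0\coloneqq f,\qquad g_j\coloneqq f-T_{t_j}f\quad(j\ge1).
\]
Since $T_{t_j}g_j=T_{t_j}f-T_{t_{j-1}}f$ for $j\ge1$, we have $f=\sum_{j\ge0}T_{t_j}g_j$ in $\rL^2(O)$. Moreover, $\|g_j\|_2\le2\|f\|_2$, and Lemma~\ref{lem:local} with $\rho=r/6$ gives $\|g_j\|_{x,2r/3}\les\e^{-b_02^j/36}\|f\|_2$. By \eqref{eq:X}, there is $b_2>0$ such that
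\[
\sum_{j\ge0}\|T_{t_j}g_j\|_X\les r^{-\frac d2}\|f\|_2\sum_{j\ge0}2^{j(\frac d4+\frac\mu2)}\e^{-b_22^j}\les r^{-\frac d2}\|u\|_{x,r}.
\]
So the series also converges in $X$. Its sum represents $u$ on $O(x,r/2)$, and $\|u\|_X\les r^{-d/2}\|u\|_{x,r}$.
\end{proof}

\begin{remark}
The proof also bounds $\sup_{O(x,r/2)}|u|$. Hence Theorem~\ref{thm:main} remains true if this bound is made part of $\rH(\mu)$, as it is in the introduction of \cite{BCE}.
\end{remark}

\section{From $\rH(\mu)$ to $\rD(\mu)$}\label{sec:HD}

One implication is left.

\begin{theorem}\label{thm:HD}
Assume \Fat{} and \LU{}, and let $\mu\in(0,1]$. If $L$ satisfies $\rH(\mu)$, then it satisfies $\rD(\mu)$.
\end{theorem}

\begin{proof}
Let $x\in\overline O$, $R\le1$ and let $u\in V$ be harmonic in $O(x,R)$. Put $\rho\coloneqq r_0R/K$ and $c\coloneqq c_{x,\rho}(u)$. Take $\chi\in\Cc(B(x,\rho))$ with $\chi=1$ on $B(x,\rho/2)$. As $c$ is admissible for $B(x,\rho)$, the function $\chi(u-c)$ lies in $V$, and it is harmonic in $O(x,\rho/2)$. By $\rH(\mu)$ and Corollary~\ref{cor:P}(i),
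\[
[u]^{(\mu)}_{O(x,\rho/4)}\les\rho^{-\frac d2-\mu}\|u-c\|_{x,\rho}\les R^{-\alpha(\mu)}\|\nabla u\|_{x,R}\eqqcolon M.
\]
For $r$ comparable to $R$ the estimate in $\rD(\mu)$ is trivial, so let $r\le\rho/(8K)$. We claim that $|u-c'|\les Mr^\mu$ on $O(x,2r)$ for some constant $c'$ that is admissible for $B(x,2r)$. If this ball misses $D$, let $c'$ be any value of $u$ on $O(x,2r)$. If it meets $D$, then $c'=0$ works, because $\inf_{O(x,2Kr)}|u|=0$ by Corollary~\ref{cor:P}(iv). Now \eqref{eq:Cacc} gives
\[
\|\nabla u\|_{x,r}\les r^{-1}\|u-c'\|_{x,2r}\les Mr^{\alpha(\mu)}=(r/R)^{\alpha(\mu)}\|\nabla u\|_{x,R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\mu\in(0,\mu_0)$, choose $\nu\in(\mu,\mu_0)$. Theorem~\ref{thm:DG} shows that (i) implies (ii), and Theorem~\ref{thm:GH} shows that (ii) implies (iii). Theorem~\ref{thm:HD}, applied to $L$ and to $L^*$, shows that (iii) implies (i).
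\end{proof}

\end{document}
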